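\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{A parameterized algorithm for Hamiltonian cycles below P\'osa's degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'osa proved in 1962 that a graph with degrees $d_1\le\dots\le d_n$ is Hamiltonian if $d_i>i$ for all $i<n/2$. We show that Hamiltonicity is fixed-parameter tractable below this condition. If $d_i>i-c$ for all $i<n/2$, then a Hamiltonian cycle can be found, or shown not to exist, in deterministic time $2^{O(c^3\log c)}n^{O(1)}$. The known algorithms below Dirac's condition need all but $c$ vertices to have degree at least $n/2-c$, whereas here almost half of the vertices may have smaller degree.

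The proof uses a notion of slack like the one that Gan, Han and Hu developed for $K_r$-factors. We show that the graph is Hamiltonian if and only if it contains a suitably placed linear forest with $O(c)$ edges, and we search for this forest by color-coding.
\end{abstract}

\maketitle

\section{Introduction}

A degree condition that forces a spanning subgraph also marks out a class of graphs on which the decision problem is trivial. It is natural to ask how quickly the problem becomes hard when the condition is weakened. This is a form of parameterization below a guarantee; see the survey~\cite{GM}. Gan, Han and Hu~\cite[Question 1]{GHH} raised the question for degree theorems in general, and answered it for the Hajnal--Szemer\'edi Theorem with fixed clique size.

For Dirac's theorem~\cite{Dirac} the answer is known. Hamiltonicity can be decided in time $2^{O(c)}n^{O(1)}$ when all but $c$ vertices have degree at least $n/2-c$~\cite{JKN,FGSS}. We consider the following classical strengthening of Dirac's theorem, which allows many vertices of small degree.

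\begin{theorem}[P\'osa~\cite{Posa}]
A graph on $n\ge3$ vertices with degrees $d_1\le\dots\le d_n$ is Hamiltonian if $d_i>i$ for all $i<n/2$.
\end{theorem}

\begin{question}\label{que}
Is the following problem fixed-parameter tractable?
\end{question}

\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textsc{Hamiltonian Cycle Below P\'osa's Condition}\hfill\textbf{Parameter:} $c$\\
\textbf{Input:} A graph $G$ with degrees $d_1\le\dots\le d_n$ and $d_i>i-c$ for all $i<n/2$.\\
\textbf{Task:} Find a Hamiltonian cycle of $G$, or report that there is none.}}
\end{center}

To our knowledge, it was not known even whether the problem is in \texttt{P} for every fixed $c$. Our main result answers Question~\ref{que} affirmatively.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $c\ge2$ be integers, and let $G$ be a graph with degrees $d_1\le\dots\le d_n$ such that $d_i>i-c$ for all $i<n/2$. There is a deterministic algorithm with running time $2^{O(c^3\log c)}n^{O(1)}$ that finds a Hamiltonian cycle of $G$ or reports that there is none.
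\end{theorem}

The new difficulty is that obstacles can occur at every scale. Take a clique $\{y_1,\dots,y_m\}$ and an independent set $\{x_1,\dots,x_m\}$, and join $x_i$ to $y_1,\dots,y_i$. This graph satisfies the hypothesis, and each set $\{y_1,\dots,y_i\}$ with $i<m$ is a separate obstacle to Hamiltonicity. Adding the edges $x_iy_{i+1}$ creates a Hamiltonian cycle, but all $m-1$ of them are needed. So a solution may involve a number of forced choices that is not bounded in terms of $c$.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:main}, a partition of $V(G)$ into the minimum number of paths can be found in time $2^{O(c^3\log c)}n^{O(1)}$.
\end{corollary}

\begin{proof}
For $p\in[n]$, a partition into $p$ paths exists if and only if adding $p$ universal vertices makes $G$ Hamiltonian. The enlarged graph satisfies the hypothesis with the same $c$.
\end{proof}

\subsection{Related work}
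Dahlhaus, Hajnal and Karpi\'nski~\cite{DHK} showed that Hamiltonicity is \texttt{NP}-complete at minimum degree $(1/2-\varepsilon)n$. For minimum degree $n/2-c$, H\"aggkvist~\cite{Hag} gave an $n^{O(c)}$ algorithm, which Jansen, Kozma and Nederlof~\cite{JKN} improved to $2^{O(c)}n^{O(1)}$. They obtained the same bound when all but $c$ vertices have degree at least $n/2$. Fomin, Golovach, Sagunov and Simonov~\cite{FGSS} combined the two relaxations, as part of a result on long cycles.

All the graphs in~\cite{Hag,JKN}, and those in the combined relaxation, satisfy our hypothesis with $c+1$ in place of $c$. Our hypothesis also covers Ore's condition~\cite{Ore} relaxed by $c$, since under that condition the vertices of degree less than $(n-c)/2$ form a clique. Tractability below a threshold is not automatic: for tight Hamiltonian cycles in hypergraphs, a constant loss in the codegree already makes the problem \texttt{NP}-hard~\cite{GaMy}.

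\subsection{Proof ideas}
We borrow the notion of slack from~\cite{GHH}, whose outline resembles ours. There, either the spanning subgraph exists or the host graph has a rigid partition. In the latter case the imbalance of the partition, its \emph{slack}, controls the atypical part of a solution. A pigeonhole argument on the slacks of partial solutions then leaves a small object to be found by color-coding. Our partition is the following.

\begin{definition}
A partition $(X,S,I,U,W)$ of $V(G)$, with empty parts allowed, is \emph{$K$-rigid} if
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $|X|\le K$ and $|S|-|I|\le K$;
\item $I$ is independent, and there is no edge between any two of $I,U,W$;
\item every nonempty $Z\subseteq I$ has a vertex with at least $|Z|-K$ neighbors in $S$;
\item every $Z\subseteq U$ or $Z\subseteq W$ with $|Z|>K$ has a vertex with at least $|S|+|Z|-K$ neighbors outside $X$.
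\end{enumerate}
The \emph{pieces} are $G[I,S]$, $G[U]$ and $G[W]$. An edge is \emph{wild} if it lies in no piece.
\end{definition}

\begin{lemma}[Slack Lemma]\label{lem:slack}
If $G$ has a $K$-rigid partition, then every Hamiltonian cycle of $G$ has at most $6K$ wild edges.
\end{lemma}

In~\cite{GHH} the graphs between the parts are almost complete, whereas our pieces may look like the example above. We therefore use closure operations in the spirit of Bondy and Chv\'atal~\cite{BC}, which add edges without affecting Hamiltonicity. These yield first a rigid partition, and then a vertex order along which dynamic programming is possible.

The graph $G[S]$ remains arbitrary, and a Hamiltonian cycle may use $O(c)$ of its edges. Trying all choices would take time $n^{O(c)}$. However, the slack of an initial segment of the order determines the state of a partial solution up to boundedly many possibilities. By the pigeonhole principle, the usable positions of these edges are then described by boundedly many minimal ones. Color-coding~\cite{AYZ} finishes the search.

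\subsection{Sharpness of the result}
For fixed $\varepsilon\in(0,1)$ and $c=\lceil n^\varepsilon\rceil$ the problem is \texttt{NP}-complete. Indeed, take any graph on fewer than $c$ vertices with two terminals, and join the terminals to distinct vertices of a large clique. The result satisfies our hypothesis, and it is Hamiltonian exactly when the small graph has a Hamiltonian path between the terminals. So the dependence on $c$ cannot be polynomial unless $\texttt{P}=\texttt{NP}$. We do not know whether $2^{O(c)}$ is achievable.

\subsection*{Notation}
We write $a\sim b$ if $ab$ is an edge, and $G[A,B]$ for the bipartite graph between $A$ and $B$. For a path $P$ oriented from one end to the other, $a^-$ and $a^+$ are the predecessor and successor of $a$. The subpath from $a$ to $b$, in either direction, is $aPb$. A linear forest is a disjoint union of paths, and a one-vertex path has that vertex as both ends. All implicit constants are absolute.

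\section{Non-extremal case}

Call a non-edge $uv$ \emph{safe} if $G+uv$ is Hamiltonian only when $G$ is. If $uv$ is not safe, then $G$ is not Hamiltonian and has a Hamiltonian path from $u$ to $v$.

\begin{theorem}[Non-extremal case]\label{thm:nonext}
Let $G$ be as in Theorem~\ref{thm:main}. In polynomial time we can add safe edges to $G$, one at a time, until either $G$ is complete or we have found a $600c$-rigid partition.
\end{theorem}

We use three standard exchanges. The first is Ore's~\cite{Ore}.

\begin{fact}\label{fact}
Let $P$ be a Hamiltonian path from $u$ to $v$ in a non-Hamiltonian graph on at least three vertices. Then none of the following exists:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a vertex $a$ with $a\sim v$ and $a^+\sim u$;
\item vertices $a,b$, with $a$ before $b$, such that $a\sim b^+$, $a^+\sim v$ and $b\sim u$;
\item an edge $ab$ such that $a^-,a^+\in N(u)$ and $b^-,b^+\in N(v)$.
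\end{enumerate}
\end{fact}

\begin{proof}
In (1) we would have the Hamiltonian cycle $uPa\;vPa^+\,u$, and in (2) the cycle $uPa\;b^+Pv\;a^+Pb\;u$. In (3), the case $b=a^+$ is covered by (1). If $b$ comes after $a^+$, take $uPa\;bPv\;b^-Pa^+\,u$. If $b$ comes before $a$, take $uPb\;aPb^+\;vPa^+\,u$.
\end{proof}

The degree hypothesis is preserved by adding edges, and it implies that
\begin{equation}\label{eq:posa}
\text{every nonempty $Z\subseteq V(G)$ has a vertex of degree at least $\min\{|Z|,n/2\}-c$.}
\end{equation}

Suppose $G$ is not complete, and order its vertices by nondecreasing degree. Let $u$ be the last vertex that has a later non-neighbor, and let $v$ be such a non-neighbor. Let $L$ consist of the vertices up to and including $u$. Then $V(G)\setminus L$ is a clique containing $v$.

If $d(u)+d(v)\ge n$, then $uv$ is safe by Fact~\ref{fact}(1). So assume $d(u)+d(v)\le n-1$. Put
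\[
S=N(u)\cap N(v),\qquad U=N(u)\setminus N(v),\qquad W=N(v)\setminus N(u),
\]
and let $I$ consist of the remaining vertices other than $u,v$. There are two cases.

\smallskip
\noindent\textbf{Case 1: $|L|\le n/2$.} All non-neighbors of $v$ lie in $L$, and
\[
|L|-c\le d(u)\le n-1-d(v)\le|L|.
\]
Hence $d(u)+d(v)\ge n-1-c$, $|I|+|U|\le n/2$, and $v$ has at most $c$ neighbors in $L$.

\smallskip
\noindent\textbf{Case 2: $|L|>n/2$.} Here $d(v)\ge d(u)\ge n/2-c$, so both $|I|+|U|$ and $|I|+|W|$ are at most $n/2+c$.

\smallskip
In both cases $d(u)+d(v)\ge n-2c$, so $|I|-|S|=n-2-d(u)-d(v)\in[-1,2c]$. Also, by~\eqref{eq:posa},
\begin{equation}\label{eq:slope}
\text{every nonempty $Z\subseteq I\cup U$ has a vertex of degree at least $|Z|-2c$.}
\end{equation}
In Case 2 the same holds for $I\cup W$.

Call an edge \emph{bad} if it can be written as $ab$ with $a\in I\cup U$ and $b\in I\cup W$. These are exactly the edges forbidden by (R2).

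\begin{lemma}\label{lem:stab}
If $uv$ is not safe, then some set of at most $144c$ vertices meets every bad edge.
\end{lemma}

\begin{proof}
The graph $G$ is not Hamiltonian and has a Hamiltonian path $P$ from $u$ to $v$. Exactly $d(u)$ edges $aa^+$ of $P$ have $a^+\sim u$, exactly $d(v)$ have $a\sim v$, and none has both properties. Call the other edges of $P$ \emph{irregular}. There are fewer than $2c$ of them.

\smallskip
\noindent\textbf{Step 1: most of $I$ has small degree.}
Let $I_0$ be the set of vertices of $I$ that meet no irregular edge, so $|I\setminus I_0|\le4c$. If $z\in I_0$, then $z^+\sim u$ and $z^-\sim v$. Thus $zPu\;z^+Pv$ and $uPz^-\;vPz$ are Hamiltonian paths.

Let $b\ne z^-$ be a neighbor of $z$ that precedes $z$ on $P$. Fact~\ref{fact}(1), applied to these two paths, gives $b^+\not\sim v$ and $b^+\not\sim u$. So $b^+\in I$, and this is also true for $b=z^-$. Symmetrically, every neighbor $b$ that follows $z$ has $b^-\in I$. Therefore
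\[
d(z)\le|I|+1\qquad\text{for all }z\in I_0.
\]
Let $U_0$ be the set of vertices of $U$ of degree at most $|I|+1$. Applying~\eqref{eq:slope} to $I_0\cup U_0$ gives $|U_0|\le6c+1\le7c$.

\smallskip
\noindent\textbf{Step 2: $P$ seldom passes from $U$ to $S$.}
An \emph{exit} is an edge $yy^+$ with $y\in U$ and $y^+\in S$. Suppose that there are $e>15c$ exits. Let $ys$ be the first one with $y\notin U_0$; at least $e-8c$ exits follow it. Let $Z=V(uPy)$ and $Z'=V(sPv)$. Since $s\sim v$, the path $sPv$ closes to a cycle on $Z'$.

We apply P\'osa's rotations~\cite{Posa2} in $G[Z]$. Build a set $R$ and, for each $m\in R$, a Hamiltonian path $P_m$ of $G[Z]$ from $u$ to $m$. Start with $y$ and $uPy$. Whenever $m\in R$ has a neighbor $b\in Z$, the successor of $b$ on $P_m$ is the end of such a path, and we add it to $R$ if it is new. When this process stops, every $m\in R$ has at most $|R|$ neighbors in $Z$.

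Next we count the neighbors of $m\in R$ in $Z'$. The path $mP_mu\;sPv$ is Hamiltonian. So $m\not\sim v$, which shows that $R\subseteq I\cup U$, and every neighbor $b\in Z'\setminus\{s\}$ of $m$ satisfies $b^-\not\sim v$. Moreover, neither $b^-$ nor $b^+$ is adjacent to $u$, since otherwise $P_m$ could be inserted into the cycle on $Z'$. Thus $b=z^+$ for some $z\in I\cap Z'$ with $z^{++}\not\sim u$.

Consider an exit after $ys$, the maximal run of vertices of $U$ that ends at it, and the vertex $z\in Z'$ preceding this run. As $z^+\sim u$, we have $z\not\sim v$, and so $z\in I$. On the other hand $z^{++}\in U\cup S=N(u)$. Distinct exits give distinct vertices $z$. Hence $m$ has at most $1+|I\cap Z'|-(e-8c)$ neighbors in $Z'$, and
\[
d(m)\le D:=|R|+|I\cap Z'|-e+9c\qquad\text{for all }m\in R.
\]
Since $y\in R\setminus U_0$, we have $D>|I|+1$. So every vertex of $R\cup(I_0\cap Z')$ has degree at most $D$. By~\eqref{eq:slope}, $D\ge|R|+|I\cap Z'|-6c$, which contradicts $e>15c$.

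\smallskip
\noindent\textbf{Step 3: $P$ seldom passes from $S$ to $W$.}
An \emph{entry} is an edge $ss^+$ with $s\in S$ and $s^+\in W$. In Case 2, Steps 1 and 2 applied to the reversed path show that there are at most $15c$ entries. In Case 1, at most $c$ entries meet $L$. By Fact~\ref{fact}(2), at most one lies in the clique $V(G)\setminus L$. So the same bound holds.

\smallskip
\noindent\textbf{Step 4: the cover.}
Every maximal run in $U$ is followed by an exit or an irregular edge. Every maximal run in $W$ is preceded by an entry or an irregular edge. So there are at most $34c$ such runs, and at most $68c$ edges of $P$ border them. No edge of $P$ lies inside $S$, and those inside $I$ are irregular.

Including the two end edges, we see that all but at most $72c$ edges of $P$ lie in $G[U]$, $G[W]$ or $G[I,S]$. Let $T$ be the set of ends of the exceptional edges. A vertex of $(I\cup U)\setminus T$ has both path neighbors in $N(u)$, and a vertex of $(I\cup W)\setminus T$ has both in $N(v)$. By Fact~\ref{fact}(3), $T$ meets every bad edge.
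\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}]
While $G$ is not complete, choose $u,v$ as above and compute a maximal matching of bad edges. If $d(u)+d(v)\ge n$ or the matching has more than $144c$ edges, then $uv$ is safe. We add it and repeat.

Otherwise let $X$ consist of $u$, $v$, the vertices of the matching and, in Case 1, the set $N(v)\cap L$. Delete $X$ from $S,I,U,W$. Then $|X|\le291c$ and $\bigl||S|-|I|\bigr|\le293c$. So (R1) and (R2) hold, and (R3) follows from~\eqref{eq:slope}.

Let $Z\subseteq U$ with $|Z|>600c$. By~\eqref{eq:slope}, some vertex of $I\cup Z$ has at least
\[
|I|+|Z|-2c-|X|\ge|S|+|Z|-586c
\]
neighbors outside $X$. This exceeds $|S|$, so the vertex is in $Z$. The same argument applies to $W$ in Case 2. In Case 1, $S\cup W$ is a clique and (R4) for $W$ is immediate.
\end{proof}

\section{Preparation for the extremal case}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
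At most $2K$ edges of the cycle meet $X$. By (R2), at least $2|I|-2K$ of its edges join $I$ to $S$. So at most $2|S|-2|I|+2K\le4K$ other edges meet $S$. Every wild edge meets $X\cup S$.
\end{proof}

The next fact lets us move one end of an edge of a cycle.

\begin{fact}\label{fact:move}
Let $ab$ be an edge of a cycle $C$, and let $b'\in V(C)$ be neither $a$ nor a neighbor of $a$ on $C$. Then $b'$ has a neighbor $z\ne b$ on $C$ such that replacing $ab,b'z$ by $ab',bz$ gives a cycle on $V(C)$.
\end{fact}

\begin{proof}
Orient $C$ so that $b$ follows $a$. Let $z$ follow $b'$, and reverse the segment from $b$ to $b'$.
\end{proof}

We now give a pigeonhole argument, loosely analogous to that of~\cite{GHH}. Let $\Gamma$ be a digraph with layers $0,1,\dots,n$, in which layer $0$ is a single source and every arc goes from one layer to the next. Some arcs are \emph{marked}. The \emph{trace} of a path from the source is the increasing tuple of the layers that it enters by marked arcs. Assume that all paths from the source to any one node have the same number of marked arcs, and that this number is at most $m$. We compare traces coordinatewise.

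\begin{lemma}[Pigeonhole lemma]\label{lem:pigeon}
Suppose every layer entered by a marked arc has at most $N$ nodes. Then the traces of the paths to any given node have at most $N^m$ minimal elements. These can be computed in time polynomial in $N^m$ and the size of $\Gamma$.
\end{lemma}

\begin{proof}
For minimal traces $p,q$ at the node, write $p\prec_\ell q$ if
\[
(p_1,\dots,p_{\ell-1})\le(q_1,\dots,q_{\ell-1}),\quad
(p_1,\dots,p_{\ell-1})\ne(q_1,\dots,q_{\ell-1}),\quad\text{and}\quad p_\ell>q_\ell.
\]
Each $\prec_\ell$ is a strict partial order. Any two distinct minimal traces are comparable in one of these orders. Indeed, if $p$ is smaller at the first coordinate where they differ, take the least $\ell$ with $p_\ell>q_\ell$.

Suppose $p^1\prec_\ell\dots\prec_\ell p^{N+1}$, and fix a path with each of these traces. On reaching layer $p^{N+1}_{\ell-1}$, each path has used exactly $\ell-1$ marked arcs. Two of the paths, with indices $a<b$, meet in this layer. Follow the first up to there and the second afterwards. The resulting trace is strictly smaller than $p^b$, a contradiction.

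Label each minimal trace by its heights in $\prec_1,\dots,\prec_m$, as in the usual proof of the Erd\H{o}s--Szekeres theorem. The labels are distinct and lie in $[N]^m$. Finally, a minimal trace at a node extends or equals a minimal trace at an in-neighbor, so the minimal traces can be computed layer by layer.
\end{proof}

\begin{lemma}[Color-coding lemma]\label{lem:color}
Let $F$ be a linear forest on $[m]$ and let $Y_1,\dots,Y_m\subseteq V(G)$. In time $2^{O(m)}m!\,n^{O(1)}$ we can find distinct $q_i\in Y_i$ with $q_i\sim q_j$ for all $ij\in E(F)$, or report that there are none.
\end{lemma}

\begin{proof}
By~\cite{AYZ}, in time $2^{O(m)}n^{O(1)}$ one can construct a family of maps $V(G)\to[m]$ such that every $m$-set is mapped injectively by one of them. For each map and each permutation $\pi$ of $[m]$, restrict $Y_i$ to the vertices of color $\pi(i)$. The sets are now disjoint, so each path of $F$ can be handled separately by a reachability computation.
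\end{proof}

\section{Extremal case}

In this section we prove the following.

\begin{theorem}[Extremal case]\label{thm:ext}
Given an integer $K\ge2$ and a $K$-rigid partition of a graph $G$ on $n\ge3$ vertices, we can decide whether $G$ is Hamiltonian in time $2^{O(K^3\log K)}n^{O(1)}$.
\end{theorem}

The partition stays $K$-rigid when we add edges inside a piece or between $S$ and $U\cup W$. Put
\[
w=2\cdot10^5K^2.
\]

\subsection{Closing the pieces}
We give each piece $H$ a set of \emph{rows} and a set of \emph{columns}. In $G[I,S]$, the rows are $I$ and the columns are $S$. In $G[U]$ and $G[W]$, every vertex is both a row and a column.

List the rows of $H$ as $x_1,x_2,\dots$ in nondecreasing order of degree in $H$. By (R2)--(R4), $d_H(x_i)\ge i-K$ for all $i$. For a column $y$, let $\bar d(y)$ be the number of rows other than $y$ that are not adjacent to $y$. Let $r(y)$ be the largest index of such a row, or $0$ if there is none. Put
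\[
L_i=\{x_1,\dots,x_i\},\qquad B_i=\{y:r(y)<i\}.
\]
Every $y\in B_i$ is adjacent or equal to every $x_j$ with $j\ge i$.

An \emph{$i$-crossing pair} is an ordered pair $(x,y)$ of adjacent vertices, where $x\in L_i$ and $y$ is a column outside $B_i$. We also call $xy$ an $i$-crossing edge. A positive value $r$ of the function $r(\cdot)$ is a \emph{corner}, and its \emph{deficit} is $r-|B_r|$.

\begin{lemma}\label{lem:rule1}
Let $u$ be a row and $v\ne u$ a column, with $u\not\sim v$. If $d_H(u)>\bar d(v)+6K$, then $uv$ is safe.
\end{lemma}

\begin{proof}
Otherwise take a Hamiltonian path from $u$ to $v$. By Lemma~\ref{lem:slack} applied to $G+uv$, it has at most $6K$ wild edges. So $y^-$ is a row for all but at most $6K$ vertices $y\in N_H(u)$. Each such $y^-$ is different from $v$ and, by Fact~\ref{fact}(1), not adjacent to $v$. Thus $\bar d(v)\ge d_H(u)-6K$, a contradiction.
\end{proof}

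Suppose that Lemma~\ref{lem:rule1} applies to no pair in $H$. Then every column $y$ with $r=r(y)\ge1$ satisfies
\begin{equation}\label{eq:closed}
r-K\le d_H(x_r)\le\bar d(y)+6K\le r+6K.
\end{equation}
In particular, $y$ has at most $7K$ neighbors in $L_{r(y)}$. So for each $i$, every column is the second entry of at most $7K$ pairs that are $i$-crossing.

\begin{lemma}\label{lem:rule2}
Suppose that Lemma~\ref{lem:rule1} applies to no pair in $H$. Let $r=r(v)$ be a corner with deficit $t$, and let $u=x_r$. If $uv$ is not safe, then $t\le139K$ and some set of at most $600K$ vertices meets every $r$-crossing edge.
\end{lemma}

\begin{proof}
Take a Hamiltonian path $P$ from $u$ to $v$. As before, it has at most $6K$ wild edges. Write $L=L_r$ and $B=B_r$, and note that $v\notin B$.

Consider the ordered pairs $(x,y)$ such that $x$ is a row, $y$ is a column and $xy\in E(P)$. At least $2|B|-1-12K$ of them have $y\in B$. We claim that at most one of these has $x\notin L$. In such a pair, $x$ is adjacent or equal to $v$, and $y$ is adjacent or equal to $u$. By Fact~\ref{fact}(1), $y$ precedes $x$. Two such pairs would contradict Fact~\ref{fact}(2), since a vertex of $B$ is adjacent to all other rows outside $L$.

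At most $2r$ pairs have $x\in L$. Hence at most $2t+12K+2$ edges of $P$ are $r$-crossing. Let $T$ consist of the ends of the wild and the $r$-crossing edges of $P$, together with $u,u^+,v^-,v$. Then
\[
|T|\le4t+44K.
\]
A row in $L\setminus T$ has both path neighbors in $B\setminus\{u\}\subseteq N(u)$. A column outside $B\cup T$ has as its path neighbors two rows outside $L\cup\{v\}$, and these lie in $N(v)$. By Fact~\ref{fact}(3), $T$ meets every $r$-crossing edge. It remains to prove $t\le139K$, which also gives $|T|\le600K$.

Let $R=\{x\in L\setminus\{v\}:x^+\sim u\}$. The proof of Lemma~\ref{lem:rule1} shows that $|R|\ge d_H(u)-6K\ge r-7K$. We claim that every $r$-crossing pair $(x,y)$ with $x\in R$ has $y\in T$. This is clear if $y=x^+$. Otherwise, the predecessor of $y$ on the Hamiltonian path $xPu\;x^+Pv$ is a neighbor of $y$ on $P$. It is not adjacent to $v$ by Fact~\ref{fact}(1), so $y\in T$.

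Suppose $t>139K$. Then $r>63K$, and at least $56K$ of the last $63K$ rows of $L$ lie in $R$. Each of them has degree at least $r-64K$ in $H$, and so has at least $t-64K$ neighbors in $H$ outside $B$. Counting these crossing pairs by their second entries gives
\[
56K(t-64K)\le7K|T|\le7K(4t+44K).
\]
This says that $t\le139K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:shape}
In polynomial time we can add safe edges inside the pieces until each piece has the following properties:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for every $i\ge0$, there are at most $w$ pairs that are $i$-crossing;
\item $|B_{r(y)}|\le r(y)+7K$ for every column $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add an edge whenever Lemma~\ref{lem:rule1} applies. When it does not, compute at each corner $r=r(v)$ the deficit and a maximal matching of $r$-crossing edges. If the deficit exceeds $139K$ or the matching has more than $600K$ edges, then $x_rv$ is safe by Lemma~\ref{lem:rule2}, and we add it. We sort the rows again after every addition.

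Consider the final graph. If $r$ is a corner, then $B_r\subseteq N_H(x_r)\cup\{x_r\}$. Together with~\eqref{eq:closed} and $B_0=\emptyset$, this gives (2).

For (1), we may assume that $i\ge1$ and that there is a corner $r\ge i$, as otherwise there is no $i$-crossing pair. For the least such $r$ we have $B_r=B_i$, so it suffices to count the $r$-crossing pairs. Some set of at most $1200K$ vertices meets all of them, and each vertex is the second entry of at most $7K$.

Now let $j\le r$, and let $r'$ be the least corner with $r'\ge j$. The row $x_j$ has at least $|B_{r'}|-1$ neighbors in $B_{r'}=B_j\subseteq B_r$. Also $d_H(x_j)\le d_H(x_{r'})\le r'+6K$. So $x_j$ is the first entry of at most $139K+6K+1\le146K$ crossing pairs. The total is at most $1200K\cdot153K\le w$.
\end{proof}

From now on $G$ has the properties in Lemma~\ref{lem:shape}. Say that a column $y'$ is \emph{below} a column $y$ of the same piece $H$ if $r(y')\ge r(y)$ and $y'$ has no neighbor in $L_{r(y)}$. In this case $N_H(y')\subseteq N_H(y)\cup\{y\}$. By Lemma~\ref{lem:shape}(1),
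\begin{equation}\label{eq:below}
\text{all but at most $w$ columns $y'$ with $r(y')\ge r(y)$ are below $y$.}
\end{equation}

\subsection{Joining $S$ to $U$ and $W$}
From each piece take $2w+33K$ columns with the largest values of $r(\cdot)$, or all its columns if it has fewer. Let $X'$ consist of these columns and $X$, so that $|X'|\le7w$. Put $S'=S\setminus X'$. Obtain $G^+$ from $G$ by adding all edges between $S'$ and $(U\cup W)\setminus X'$. Pieces and wild edges still refer to the original partition.

\begin{lemma}\label{lem:join}
If $G^+$ is Hamiltonian, then so is $G$.
\end{lemma}

\begin{proof}
Let $C$ be a Hamiltonian cycle of $G^+$ with an edge $sy\notin E(G)$, say with $s\in S'$ and $y\in U\setminus X'$. We show how to reduce the number of such edges. Call a vertex \emph{free} if it meets no wild edge of $C$. By Lemma~\ref{lem:slack}, at most $12K$ vertices are not free.

Let $D$ be the set of free columns below $y$. By~\eqref{eq:below}, the choice of $X'$ and Lemma~\ref{lem:shape}(2),
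\[
|D|\ge\max\{2w+33K,\ |U|-r(y)-7K\}-w-12K.
\]
In particular $|D|>K$. By (R4), some $y'\in D$ has at least $|S|+|D|-K$ neighbors in $S\cup U$ in the graph $G$. At most $|U|-r(y)$ of them lie in $U$. So $y'$ has at most $w+20K$ non-neighbors in $S$.

There are at least $w+21K$ free columns below $s$. Hence one of them, $s'$, is adjacent to $y'$ in $G$. Apply Fact~\ref{fact:move} twice, first turning $sy$ into $sy'$ and then turning $sy'$ into $s'y'$. The other two edges introduced belong to $G$, because $y'$ and $s'$ are free and are below $y$ and $s$, respectively. The new cycle has fewer edges outside $G$.
\end{proof}

\subsection{Ordering the vertices}
Let $G^-$ be obtained from $G^+$ by deleting the edges inside $S'$. We list $X'$ first, then the rest of $U$, then the rest of $W$, and finally $I\cup S'$. Within a piece we proceed in stages $i=0,1,\dots$. In stage $i$ we list the columns $y$ with $r(y)=i$ and then the row $x_{i+1}$, skipping vertices that are already listed. We identify each vertex with its position in $[n]$.

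For an initial segment $Q$, put two vertices of $Q$ in the same \emph{class} if they have the same $G^-$-neighborhood outside $Q$. A \emph{chain} is a subset of $S'$ in which $N_{G^-}(s')\subseteq N_{G^-}(s)$ whenever $s<s'$.

\begin{lemma}\label{lem:order}
The order has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every initial segment $Q$, three classes cover all but at most $8w$ vertices of $Q$. Moreover, $S'\cap Q$ lies in one class, and at most $w$ edges join $I\cap Q$ to $V(G)\setminus Q$.
\item We can partition $S'$ in polynomial time into at most $(w+1)2^{7w}$ chains.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $X'\subseteq Q$. Within the piece currently being listed, let $i$ be such that the turn of $x_i$ has passed and the turn of $x_{i+1}$ has not. A vertex listed as a column is adjacent to all unlisted rows. An edge of the piece from $L_i$ to an unlisted vertex is $i$-crossing, so there are at most $w$ such edges. Set aside their listed ends and $X'$.

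While $U$ or $W$ is being listed, the neighborhood outside $Q$ of any other vertex is $S'$, or $S'$ together with the unlisted vertices of that piece. While $I\cup S'$ is being listed, it is $S'\setminus Q$ for a vertex of $U\cup W$, it is $I\setminus Q$ for a vertex of $S'$, and it is empty for a vertex of $I$.

(2) By~\eqref{eq:below}, all but at most $w$ of the vertices of $S'$ after $s$ are below $s$. Color $S'$ greedily with $w+1$ colors, from last to first, so that every later vertex with the color of $s$ is below $s$. Then split the color classes according to neighborhoods in $X'$. All vertices of $S'$ are adjacent to all of $(U\cup W)\setminus X'$, so the resulting sets are chains.
\end{proof}

A \emph{pattern} is a linear forest $F$ on $[m]$, with at most $6K$ edges and no isolated vertex, together with a choice of one chain $C_i$ of this partition for each $i\in[m]$. We allow $m=0$. Since $m\le12K$, there are $2^{O(Kw)}$ patterns.

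A \emph{placement} of the pattern is a tuple $p=(p_1,\dots,p_m)$ of distinct vertices with $p_i\in C_i$. It is \emph{increasing} if $p_1<\dots<p_m$. Obtain $G_p$ from $G^-$ by adding, for each $ij\in E(F)$, a \emph{dummy} vertex adjacent only to $p_i$ and $p_j$. A Hamiltonian cycle of $G_p$ must use all edges at the dummies.

\begin{lemma}\label{lem:mono}
Let $p\le q$ be placements of a pattern, with $p$ increasing. If $G_p$ is Hamiltonian, then so is $G_q$.
\end{lemma}

\begin{proof}
Replace $p_i$ by $q_i$ for $i=m,m-1,\dots,1$. If $q_i\ne p_i$, then $q_i$ is not used by the current placement, since it differs from the other $q_j$ and comes after $p_1,\dots,p_i$. So its two neighbors on the current cycle lie in $N_{G^-}(q_i)\subseteq N_{G^-}(p_i)$.

If $p_i$ is adjacent to two dummies, interchange $p_i$ and $q_i$ on the cycle. If it is adjacent to just one dummy $a$, apply Fact~\ref{fact:move} with $b=p_i$ and $b'=q_i$.
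\end{proof}

\subsection{Admissibility and the characterization lemma}
Fix a pattern. We encode its increasing placements by the usual dynamic program for Hamiltonicity on graphs of bounded clique-width~\cite{EGW}. That program is fast here because only three classes can be large.

For $0\le j<n$, let $Q_j$ consist of the first $j$ vertices and all dummies, with each dummy in a class of its own. The \emph{signature} of a linear forest spanning $Q_j$ is the multiset that records, for each path, the unordered pair of classes containing its ends. By Lemma~\ref{lem:order}(1), there are $O(w)$ classes, and all but $O(w)$ paths have both ends in three fixed classes. So there are $2^{O(w\log w)}n^{O(1)}$ signatures.

We build a layered digraph $\Gamma$. A node in layer $j<n$ is a pair $(\ell,\sigma)$, where $\ell$ is the number of entries of the placement chosen so far and $\sigma$ is a signature. The source has $\ell=0$ and the signature of the edgeless forest on the dummies. An arc to layer $j+1$ records two choices.
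\begin{itemize}
\item If $\ell<m$ and $j+1\in C_{\ell+1}$, we may set $p_{\ell+1}=j+1$. Then the arc is marked, and $j+1$ becomes adjacent to the corresponding dummies.
\item We attach $j+1$ to zero, one or two different paths, in each case at an end adjacent to it.
\end{itemize}
Adjacency to $j+1$ is constant on each class of $Q_j$, and each such class lies in a class of $Q_{j+1}$. So the available choices and the new signature are determined by the node. Layer $n$ is a single sink. It is entered when vertex $n$ closes the only remaining path into a cycle and, after this step, all $m$ entries have been chosen.

By induction on $j$, a tuple $(p_1,\dots,p_\ell)$ is the trace of a path to $(\ell,\sigma)$ exactly when the corresponding graph on $Q_j$ has a spanning linear forest with signature $\sigma$. Hence the traces of the paths to the sink are exactly the increasing placements $p$ for which $G_p$ is Hamiltonian.

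We now use slack to discard most nodes. For $j\in I\cup S'$ with $j<n$, define the \emph{slack} of $Q_j$ by
\[
\mathbf s(j)=|S'\cap Q_j|-|I\cap Q_j|.
\]
In each of these layers, keep only the nodes whose signature satisfies both of the following:
\begin{enumerate}[label=(A\arabic*)]
\item at most $16w$ path ends lie in classes disjoint from $S'$;
\item the number of paths differs from $\mathbf s(j)$ by at most $16w$.
\end{enumerate}
Call the resulting digraph $\Gamma'$. Since $S'\cap Q_j$ lies in one class, every layer of $\Gamma'$ entered by a marked arc has $2^{O(w\log w)}$ nodes. This bound does not depend on $n$.

\begin{definition}
A placement is \emph{admissible} if it is a minimal trace of a path from the source to the sink in $\Gamma'$.
\end{definition}

\begin{lemma}[Characterization]\label{lem:char}
The graph $G$ is Hamiltonian if and only if, for some pattern and some admissible placement $p$, there is a placement $q\ge p$ such that $q_iq_j\in E(G)$ for all $ij\in E(F)$.
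\end{lemma}

\begin{proof}
Suppose that $p$ and $q$ exist. Then $G_p$ is Hamiltonian, and so is $G_q$ by Lemma~\ref{lem:mono}. Suppressing the dummies gives a Hamiltonian cycle of $G^+$. By Lemma~\ref{lem:join}, $G$ is Hamiltonian.

Conversely, take a Hamiltonian cycle of $G$. Its edges inside $S'$ form a linear forest, since $S'\ne V(G)$, and there are at most $6K$ of them by Lemma~\ref{lem:slack}. They define a pattern and an increasing placement $q$. Subdividing them gives a Hamiltonian cycle $C$ of $G_q$, and hence a path in $\Gamma$ with trace $q$. It suffices to show that this path lies in $\Gamma'$, because then some admissible $p$ satisfies $p\le q$.

Let $j\in I\cup S'$ with $j<n$, and write $Q=Q_j$. The path ends of $C[Q]$ correspond to the edges of $C$ leaving $Q$. At most $2|X'|+12K+6K\le15w$ edges of $C$ meet $X'$, meet a dummy, or join $S'$ to $U\cup W$. At most $w$ edges leave $Q$ from $I$, by Lemma~\ref{lem:order}(1). So at most $16w$ edges of $C$ leave $Q$ from vertices outside $S'$. This proves (A1).

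Of the $2|I\cap Q|$ edges of $C$ at $I\cap Q$, all but at most $2|X'|+w\le15w$ go to $S'\cap Q$. The set $S'$ is independent in $G_q$, and at most $15w$ edges of $C$ join $S'\cap Q$ to $Q\setminus I$. Hence the number of edges of $C$ leaving $Q$ from $S'$ differs from $2\mathbf s(j)$ by at most $15w$. The total number of path ends therefore differs from $2\mathbf s(j)$ by at most $31w$, which proves (A2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Apply Lemma~\ref{lem:shape}, and compute $G^-$, the order and the chains. For each of the $2^{O(Kw)}$ patterns, build $\Gamma'$. By Lemma~\ref{lem:pigeon} there are $2^{O(Kw\log w)}$ admissible placements, and we can list them in time $2^{O(Kw\log w)}n^{O(1)}$.

For each admissible $p$, apply Lemma~\ref{lem:color} with $Y_i=\{s\in C_i:s\ge p_i\}$. By Lemma~\ref{lem:char}, $G$ is Hamiltonian if and only if one of these searches succeeds. As $w=O(K^2)$, the running time is $2^{O(K^3\log K)}n^{O(1)}$.
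\end{proof}

\section{Conclusion}

Theorem~\ref{thm:nonext}, together with Theorem~\ref{thm:ext} for $K=600c$, decides Hamiltonicity in the time claimed in Theorem~\ref{thm:main}. It remains to produce the cycle. If the graph became complete, any Hamiltonian cycle of it will do. Otherwise a path in $\Gamma'$ yields a Hamiltonian cycle of $G_p$, and the proofs of Lemmas~\ref{lem:mono} and~\ref{lem:join} transform it explicitly.

We then delete the safe edges in reverse order. In Lemmas~\ref{lem:stab},~\ref{lem:rule1} and~\ref{lem:rule2}, and in the case $d(u)+d(v)\ge n$, non-Hamiltonicity is used only to rule out polynomially many explicit cycles built from the given Hamiltonian path. So whenever the current cycle uses the edge being deleted, one of those cycles is present and can be found in polynomial time. This completes the proof of Theorem~\ref{thm:main}.

The corresponding question for Chv\'atal's more general degree condition~\cite{Chv} is not settled here. Under that condition~\eqref{eq:posa} can fail over long ranges of $|Z|$, and both Lemma~\ref{lem:stab} and properties (R3) and (R4) depend on it.

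\end{document}
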